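\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\das}{\dim^{\mathrm{as}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title[Volumes via Monotonicity]{Volumes on Complete Homogeneous Varieties via Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

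\begin{document}

\begin{abstract}
The projective translates of a homogeneous variety $X\subset\PP^N$ have a parameter space that can be compactified by G.I.T. quotients of the space of complete collineations. Cavazzani expressed the volume of a divisor on these quotients as an integral, over a polytope, of asymptotic dimensions of representations of $SL_{N+1}$ and of their invariants under the stabilizer of $X$. We give a short proof of this formula in its full generality. The dimension of the invariants is a monotone function of the highest weight, so it can be squeezed between two values of a Hilbert function of one variable; dominated convergence then gives the integral. The proof uses no free resolutions, vector partition functions, valuations or Newton--Okounkov bodies. We also obtain the integrand for twisted cubics by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}
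Many problems in Schubert's enumerative geometry ask for the number of points common to general translates of a hypersurface in a homogeneous space. Here is one that takes place in $PGL_4/PGL_2$.

\begin{quest}\label{Q1}
What is the number of twisted cubics touching twelve general planes?
\end{quest}

For reductive groups, and more generally for spherical homogeneous spaces, Kazarnovskii \cite{Kaz} and Brion \cite{Bri} wrote intersection numbers of divisors as integrals over polytopes; the case of complexity one is in \cite{Tim}. The space of twisted cubics has complexity three. In his 2016 thesis \cite{Cav}, Cavazzani compactified it, along with many other such spaces, by extending a construction of Kannan \cite{Kan}. His main theorem \cite[Theorem~3.27]{Cav} is an integral formula for the volume of divisors on these compactifications. For the divisor of Question~\ref{Q1} it returns the classical answer, $56960$.

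The difficulty in the formula is to control $\dim V_\mu^H$, the dimension of the invariants of a subgroup $H$ in the irreducible representation of highest weight $\mu$, when $\mu$ goes to infinity without staying on a ray. Two methods are in use. The first, that of \cite{Cav}, shows that this function is piecewise quasi-polynomial, through a multigraded free resolution and Sturmfels' theorem on vector partition functions \cite{Stu}. One must then compare leading terms on different cosets and estimate the errors near the walls. Piecewise polynomial asymptotics of this kind go back to \cite{Hec} and \cite{BP}.

The second method is due to Okounkov \cite{Oko}. Kaveh and Khovanskii \cite{KK} used it to extend the Brion--Kazarnovskii formula to any complexity, and theirs is the closest earlier result to Cavazzani's. Here one constructs a valuation compatible with the weights and counts points in its semigroup of values by means of a convex body. To reach the integrand of \cite{Cav} one must also identify the volumes of the slices of this body with limits along rays (cf.\ \cite[Section~4]{LM}, \cite{Sep}, \cite{CMM}).

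Both methods prove more than the formula requires: piecewise polynomiality in one case, log-concavity in the other. We will see that it is enough to know that multiplication by a nonzero invariant is injective, and that the invariants along one ray form a finitely generated ring.

The devices we use are old. The monotonicity is a weak form of the inequality in \cite[Section~2.3]{Cav}, which serves there to compare leading terms and bound errors. Lemma~\ref{theta}(iii) is a version of Khovanskii's approximation theorem for semigroups (cf.\ \cite{Kho}, \cite[Theorem~1.1]{KK}). The squeeze is modelled on P\'olya's theorem on limits of monotone functions and on the proof that the volume of divisors is continuous \cite[Section~2.2.C]{Laz}. Dominated convergence is used for a similar purpose by Das and Truong \cite{DT}, who obtain their pointwise limits from Newton--Okounkov bodies. Our point is that these devices give the whole formula, with no structure theorem for the multiplicities.

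\subsection{Summary}
Section~\ref{sectCC} fixes notation and quotes the description of line bundles on the space $\Omega_N$ of complete collineations. Apart from this description, on which the statement of the formula already depends, we use only textbook results: the Peter--Weyl theorem, Weyl's formulas, Hilbert's finiteness theorem for invariants, and the Hilbert function of an $\N$-graded ring.

In Section~\ref{sectCHV} we study $\dim V_\mu^H$, the key step being Proposition~\ref{squeeze}. We then recall the spaces $M_L=\Omega_N/\!\!/_{\!L}H$ and prove the formula, in which $s=\dim SL_{N+1}/H$.

\medskip
\noindent\textbf{Theorem~\ref{main}} (Cavazzani)\textbf{.}
\textit{Every Cartier divisor $D$ of weight $\lambda$ on $M_L$ satisfies
$$\vol(D)=\frac{s!}{N+1}\int_{\mathscr{P}_\lambda}\das(V_\mu)\,\das(V_\mu^H)\,d\mu.$$}

Section~\ref{sectTC} is not needed for the theorem. There we compute the integrand for twisted cubics. In \cite{Cav} this is done with splines, starting from a generating function whose verification by computer completes the second main theorem of that work. We bypass the generating function and do not reprove it.

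\section{Line bundles on complete collineations}\label{sectCC}

We work over $\C$. Let $G=SL_{N+1}$, with Borel subgroup $B$, weight lattice $\Lambda$, closed Weyl chamber $\mathcal{W}\subset\Lambda_\R$, fundamental weights $\omega_i$ and simple roots $\alpha_i$. Lengths and volumes in $\Lambda_\R$ refer to the metric in which the $\omega_i$ are orthonormal. The root lattice $\Lambda_a$ then has covolume $[\Lambda:\Lambda_a]=N+1$. To each $\lambda\in\Lambda$ we attach the compact, possibly empty, polytope
$$\mathscr{P}_\lambda=\Big(\lambda-\sum_i\R_{\geq0}\,\alpha_i\Big)\cap\mathcal{W}.$$
By Weyl's formula, $d(\mu)=\dim V_\mu$ is a polynomial of degree $u=N(N+1)/2$ in the dominant weight $\mu$. Its homogeneous part of degree $u$ is denoted $\das(V_\mu)$.

The space $\Omega_N$ of \textit{complete collineations} is the wonderful compactification of $PGL_{N+1}$. We need the following results of De Concini and Procesi \cite{DP}.

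\begin{itemize}
\item[i)] $\Omega_N$ is a smooth projective $G\times G$-variety. It contains $PGL_{N+1}$ as a dense open orbit, whose complement is a union of prime divisors $\Delta_1,\ldots,\Delta_N$.
\item[ii)] (\cite{DP}, Theorems~7.6 and 8.3) There is an isomorphism $\lambda\mapsto L_\lambda$ from $\Lambda$ to $\mathrm{Pic}(\Omega_N)$. Each $L_\lambda$ is $G\times G$-linearized, and as representations of $G\times G$
\begin{equation}\label{sectionsomega}
H^0(\Omega_N,L_\lambda)\cong\bigoplus_{\mu\in(\lambda+\Lambda_a)\cap\mathscr{P}_\lambda}V_\mu\otimes V_\mu^*.
\end{equation}
\end{itemize}

\section{Volumes on complete homogeneous varieties}\label{sectCHV}

\subsection{The stabilizer and its invariants}
Let $X\subset\PP^N$ be homogeneous in the sense of \cite[Definition~3.1]{Cav}, and let $H$ be the identity component of its stabilizer in $G$. We use only two of the conditions in that definition, so $H$ may be any closed subgroup satisfying them:
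\begin{itemize}
\item[(a)] $H$ is connected and semisimple;
\item[(b)] some point of $G$ has finite stabilizer in $B\times H$, where $B$ acts by left and $H$ by right translations.
\end{itemize}
Put $s=\dim G-\dim H$. By (b) and semicontinuity, a general $B\times H$-orbit in $G$ has codimension
$$c=s-u-N.$$

\begin{definition}
For $\mu\in\Lambda$, let $m(\mu)=\dim V_\mu^H$ if $\mu$ is dominant, and $m(\mu)=0$ otherwise. Let $\Gamma$ be the set of weights with $m(\mu)>0$. We write $\Lambda_H$ for the group generated by $\Gamma$, and $\CC$ for the interior of the convex cone spanned by $\Gamma$.
\end{definition}

\begin{lemma}\label{rays}
Let $\gamma\in\Gamma$. Then
\begin{itemize}
\item[(i)] $m(\mu)\leq m(\mu+\gamma)$ for all $\mu\in\Lambda$; in particular, $\Gamma$ is a monoid;
\item[(ii)] $m(k\gamma)/k^c$ has a finite limit as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\mu$ dominant, let $S_\mu\subset\C[G]$ be the space of $B$-eigenvectors of weight $\mu$ for left translations. By the Peter--Weyl theorem, $S_\mu\cong V_\mu^*$ under right translations. As $H$ is reductive, $\dim S_\mu^H=m(\mu)$. Fix a nonzero $\varphi\in S_\gamma^H$. Since $\C[G]$ is a domain, multiplication by $\varphi$ embeds $S_\mu^H$ in $S_{\mu+\gamma}^H$, which proves (i).

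For (ii) we may assume $\gamma\neq0$. The ring $S=\bigoplus_{k\geq0}S_{k\gamma}$ is generated by $S_\gamma$, because $k$-fold products span a nonzero submodule of the irreducible module $S_{k\gamma}$. By Hilbert's theorem, $S^H$ is finitely generated. Its fraction field is generated by $\varphi$ and the quotients $\psi/\varphi^k$ with $\psi\in S_{k\gamma}^H$. These quotients are constant on $B\times H$-orbits, so at most $c$ of them are algebraically independent. Hence $S^H$ has Krull dimension at most $c+1$, and its Hilbert function $k\mapsto m(k\gamma)$ is eventually a quasi-polynomial of degree at most $c$. It is nondecreasing by (i), so the coefficient of $k^c$ is the same in all residue classes.
\end{proof}

\begin{lemma}\label{theta}
The following hold.
\begin{itemize}
\item[(i)] $m(\mu)=O(1+|\mu|^c)$.
\item[(ii)] $\Lambda_H$ has rank $N$.
\item[(iii)] If $\nu_k\in\Lambda_H$ and $\nu_k/k\to x\in\CC$, then $\nu_k\in\Gamma$ for all large $k$.
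\end{itemize}
\end{lemma}

Here and below, the index $k$ of a sequence may run through any infinite set of positive integers.

\begin{proof}
Choose finitely many $\gamma_i\in\Gamma$ generating the group $\Lambda_H$. Writing a basis of $\Lambda_H$ in terms of them, we find a positive integer $A$ such that every $\nu\in\Lambda_H$ is an integer combination $\sum n_i\gamma_i$ with $|n_i|\leq A|\nu|$. So $\theta=A\sum\gamma_i\in\Gamma$ satisfies
\begin{equation}\label{absorb}
n\theta+\nu\in\Gamma\qquad\text{for all $n\in\N$ and $\nu\in\Lambda_H$ with $|\nu|\leq n$.}
\end{equation}

\noindent\textbf{(i).} For $\mu\in\Gamma$ and $n=\lceil|\mu|\rceil$ we have $n\theta-\mu\in\Gamma$. Lemma~\ref{rays} gives $m(\mu)\leq m(n\theta)=O(1+n^c)$.

\noindent\textbf{(ii).} As $G/H$ is affine of dimension $s$, there are $s$ algebraically independent functions in $\C[G]^H$. They and the constant $1$ are matrix coefficients of some representation $E$. Their monomials of degree at most $k$ are then matrix coefficients of $E^{\otimes k}$, whose weights have length at most $Kk$ for a constant $K$. If $r$ is the rank of $\Lambda_H$, the Peter--Weyl theorem and (i) give
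$$\binom{k+s}{s}\leq\sum_{\mu\in\Gamma,\ |\mu|\leq Kk}d(\mu)\,m(\mu)=O(k^{r+u+c}).$$
Therefore $r\geq s-u-c=N$.

\noindent\textbf{(iii).} For small $\varepsilon>0$ we have $x-\varepsilon\theta\in\CC$, so $x=\varepsilon\theta+\sum a_j\delta_j$ with finitely many $\delta_j\in\Gamma$ and $a_j\geq0$. Then
$$\nu_k=\sum\lfloor ka_j\rfloor\delta_j+\big(\lfloor k\varepsilon\rfloor\theta+\nu_k'\big),\qquad \nu_k'\in\Lambda_H,\quad|\nu_k'|=o(k).$$
By \eqref{absorb}, the term in parentheses lies in $\Gamma$ for large $k$.
\end{proof}

\subsection{Asymptotic dimension}
We now pass from rays to arbitrary sequences of weights.

\begin{proposition}\label{squeeze}
There is a continuous function $f:\CC\to\R_{\geq0}$ such that
$$\frac{m(\mu_k)}{k^c}\to f(x)\qquad\text{whenever }\mu_k\in\Lambda_H\text{ and }\frac{\mu_k}{k}\to x\in\CC.$$
\end{proposition}

\begin{proof}
Fix $x\in\CC$ and $t>1$. The set of $y\in\CC$ satisfying
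$$x-y\in\CC\qquad\text{and}\qquad ty-x\in\CC$$
is open, and it contains $x/\sqrt t$. Positive multiples of elements of $\Gamma$ are dense in $\CC$, so this set contains a point $y=a\gamma$ with $a>0$ and $\gamma\in\Gamma$. By Lemma~\ref{theta}(iii), both $\mu_k-\lfloor ak\rfloor\gamma$ and $\lfloor tak\rfloor\gamma-\mu_k$ lie in $\Gamma$ for large $k$. Lemma~\ref{rays}(i) then gives
$$m(\lfloor ak\rfloor\gamma)\leq m(\mu_k)\leq m(\lfloor tak\rfloor\gamma).$$
Divide by $k^c$. By Lemma~\ref{rays}(ii), the outer terms tend to $b$ and $t^cb$, for a finite $b\geq0$ independent of the sequence $\mu_k$. Thus any two limit points $p,p'$ of $m(\mu_k)/k^c$, for the same sequence or for different ones, are finite and satisfy $p\leq t^cp'$. Since $t>1$ is arbitrary, they all equal one number $f(x)$. The same $y$ serves for all $x'$ near $x$, so $t^{-c}f(x)\leq f(x')\leq t^cf(x)$ for such $x'$, and $f$ is continuous.
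\end{proof}

\begin{definition}\label{dimasi}
Extend $f$ by zero outside $\CC$, and let $e=[\Lambda_a:\Lambda_a\cap\Lambda_H]$, which is finite by Lemma~\ref{theta}(ii). For $\mu\in\Lambda_\R$, the \textbf{asymptotic dimension} of the invariants is
$$\das(V_\mu^H)=f(\mu)/e.$$
\end{definition}

\begin{remark}\label{same}
This is the integrand of \cite[Definition~3.26]{Cav}. In that definition the cone spanned by $\Gamma$ is cut into finitely many polyhedral cones $\mathfrak{c}$, such that $m$ is a quasi-polynomial on the points of $\Lambda_H$ (called $\Lambda(A)$ there) in a translate of $\mathfrak{c}$. The asymptotic dimension on $\mathfrak c$ is $1/e$ times the part of degree $c$ of this quasi-polynomial.

Given any such decomposition, let $q$ be the polynomial that represents $m$ on one of the cosets. For $x$ interior to $\mathfrak{c}$, choose $\mu_k$ in that coset with $\mu_k/k\to x$. Then $\mu_k$ eventually lies in the translate of $\mathfrak{c}$, so $q(\mu_k)/k^c\to f(x)$. Hence $\deg q\leq c$, and the part of degree $c$ of $q$ equals $f$ inside $\mathfrak{c}$. The two definitions therefore agree off finitely many hyperplanes, and give the same integrals. We never use the existence of the decomposition.
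\end{remark}

\subsection{The compactifications}
Let $H$ act on $\Omega_N$ through the second factor of $G\times G$. For a line bundle $L$ on $\Omega_N$, Cavazzani's space of \textbf{complete homogeneous varieties} is
$$M_L=\mathrm{Proj}\bigoplus_{k\geq0}H^0(\Omega_N,L^{\otimes k})^H.$$
It receives a morphism $\pi:\Omega^{ss}\to M_L$ from the open set of points where some invariant section of positive degree is nonzero.

Weights are attached to divisors in \cite[Proposition~3.17]{Cav} under the hypothesis that $L$ is \textbf{$H$-nef}, which we assume from now on. It means that a positive power of $L$ has an invariant section that vanishes identically on none of the $\Delta_i$. A Cartier divisor $D$ on $M_L$ has \textbf{weight} $\lambda\in\Lambda$ if $\pi^*\OO(D)\cong L_\lambda|_{\Omega^{ss}}$. We do not require $L$ to be ample or $\lambda$ to be dominant.

The next lemma is the dimension count in \cite[Proposition~3.17(iv)]{Cav}; we include a proof.

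\begin{lemma}\label{sections}
If $D$ has weight $\lambda$, then
$$h^0(M_L,\OO(D))=\sum_{\mu\in(\lambda+\Lambda_a)\cap\mathscr{P}_\lambda}d(\mu)\,m(\mu).$$
\end{lemma}

\begin{proof}
The open set $\Omega^{ss}$ meets every $\Delta_i$. It is stable under the first factor of $G\times G$, so it also contains $PGL_{N+1}$. Its complement thus has codimension at least two, and sections of line bundles extend uniquely from $\Omega^{ss}$ to $\Omega_N$.

Let $\sigma$ be a nonzero invariant section of $L^{\otimes k}$, with $k>0$. The regular functions on $\{\sigma\neq0\}$ are the fractions $\tau/\sigma^n$ with $\tau\in H^0(\Omega_N,L^{\otimes kn})$, and such a fraction is invariant exactly when $\tau$ is. This says that $(\pi_*\OO)^H=\OO_{M_L}$, so the sections of $\OO(D)$ are the invariant sections of $\pi^*\OO(D)$. Units on $\Omega^{ss}$ are constant, so the actions of $H$ on $\pi^*\OO(D)$ and on $L_\lambda$ differ by a character, which is trivial by (a). Hence $H^0(M_L,\OO(D))\cong H^0(\Omega_N,L_\lambda)^H$, and we conclude by \eqref{sectionsomega}.
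\end{proof}

\subsection{The volume formula}
The \textbf{volume} of $D$ is
$$\vol(D)=s!\,\limsup_{k\to\infty}\frac{h^0(M_L,\OO(kD))}{k^s}.$$

\begin{theorem}[Cavazzani]\label{main}
Every Cartier divisor $D$ of weight $\lambda$ on $M_L$ satisfies
$$\vol(D)=\frac{s!}{N+1}\int_{\mathscr{P}_\lambda}\das(V_\mu)\,\das(V_\mu^H)\,d\mu.$$
\end{theorem}

We first check the normalization on the example used in \cite{Cav}.

\begin{example}
For plane conics, $H=SO_3\subset SL_3$, and $m$ equals $1$ on the dominant weights in $2\Lambda$ and $0$ elsewhere. So $s=5$, $c=0$, $e=4$, and $f=1$ on the open chamber. Passing through a point is a condition of weight $2\omega_1$, whose polytope is the triangle $x,y\geq0$, $x+2y\leq2$. The integral of $xy(x+y)/2$ over it is $1/10$. The volume is $\frac{5!}{3}\cdot\frac1{10}\cdot\frac14=1$, the number of conics through five general points.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
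Put $\Lambda_k=(k\lambda+\Lambda_a)\cap\Lambda_H$. Since $m$ vanishes outside $\Lambda_H$ and $\mathscr{P}_{k\lambda}=k\mathscr{P}_\lambda$, Lemma~\ref{sections} gives
$$h^0(M_L,\OO(kD))=\sum_{\mu\in\Lambda_k\cap k\mathscr{P}_\lambda}d(\mu)\,m(\mu).$$
This is zero if $\Lambda_k$ is empty, and $0\in\Lambda_k$ whenever $N+1$ divides $k$. We may therefore compute the upper limit along those $k$ for which $\Lambda_k$ is nonempty. For such $k$ it is a coset of the lattice $\Lambda_a\cap\Lambda_H$, which has covolume $(N+1)e$.

Fix a half-open fundamental parallelepiped $\Pi$ of this lattice. For $x\in\Lambda_\R$, let $\mu_k(x)$ be the point of $\Lambda_k$ with $kx\in\mu_k(x)+\Pi$, so that $\mu_k(x)/k\to x$ uniformly. Consider the step functions
$$g_k(x)=\mathbf{1}_{\mathscr{P}_\lambda}\Big(\frac{\mu_k(x)}{k}\Big)\cdot\frac{d(\mu_k(x))}{k^u}\cdot\frac{m(\mu_k(x))}{k^c}.$$
Each step has volume $(N+1)e/k^N$, and $N+u+c=s$, so
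\begin{equation}\label{steps}
\frac{h^0(M_L,\OO(kD))}{k^s}=\frac{1}{(N+1)e}\int_{\Lambda_\R}g_k(x)\,dx.
\end{equation}
The $g_k$ vanish outside a fixed ball, and they are uniformly bounded by Lemma~\ref{theta}(i). If $x\in\CC$, the last factor of $g_k(x)$ tends to $f(x)$ by Proposition~\ref{squeeze}. If $x\notin\overline{\CC}$, it is eventually zero, because $\Gamma\subset\overline{\CC}$ by Lemma~\ref{theta}(ii). Hence
$$g_k(x)\to\mathbf{1}_{\mathscr{P}_\lambda}(x)\,\das(V_x)\,f(x)$$
off the boundaries of the convex sets $\mathscr{P}_\lambda$ and $\CC$, which have measure zero. The theorem follows from \eqref{steps} by dominated convergence.
\end{proof}

\section{The integrand for twisted cubics}\label{sectTC}

Let $G=SL_4$, and let $H=SL_2$ act on $\C^4$ as on binary cubics. Condition (b) holds, since a plane meeting the twisted cubic in three distinct points has finite stabilizer in $H$. Here $s=12$ and $c=3$. The discriminant and the invariant symplectic form show that $4\omega_1,\omega_2,4\omega_3\in\Gamma$, so $\CC$ is the open Weyl chamber.

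We recover \cite[Corollary~5.12]{Cav} from Weyl's character formula, in the manner of Kostant's branching formula and of \cite{Hec}. Write $a_+=\max(a,0)$.

\begin{proposition}\label{cubics}
For $\mu=x\omega_1+y\omega_2+z\omega_3$ with $x,y,z>0$,
\begin{align*}
576\,\das(V_\mu^H)={}&48xyz-2y^3-6y(x+z-y)^2\\
&+(2y-x-z)_+^3+(x-3z)_+^3+(z-3x)_+^3\\
&-(x-2y-3z)_+^3-(z-2y-3x)_+^3.
\end{align*}
\end{proposition}

\begin{proof}
For $w$ in the Weyl group $\mathfrak{S}_4$, let $\ell_w(\mu)$ be the value of $w\mu$ on $\mathrm{diag}(3,1,-1,-3)$, and put $\rho=\omega_1+\omega_2+\omega_3$. For a dominant weight $\mu$, the character of $V_\mu$ on the torus of $H$ is
$$\chi(t)=\frac{\sum_w\sgn(w)\,t^{\ell_w(\mu+\rho)}}{(t-t^{-1})^3(t^2-t^{-2})^2(t^3-t^{-3})},$$
and $m(\mu)$ is the constant term of $-\frac12(t-t^{-1})^2\chi(t)$. Expanding in powers of $t^{-1}$, we get
$$m(\mu)=-\frac12\sum_w\sgn(w)\,p\big(\ell_w(\mu+\rho)-8\big),$$
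where $p(n)$ counts the solutions of $2n_1+4n_2+4n_3+6n_4=n$ in $\N^4$. For even $n$ this is the number of lattice points $(n_2,n_3,n_4)$ in a simplex of volume $n_+^3/576$, so $p(n)=n_+^3/576+O(1+n^2)$. Every $\ell_w(\mu+\rho)$ has the parity of $x+z$. Thus, when $x+z$ is even,
$$m(\mu)=F(\mu)+O(1+|\mu|^2),\qquad F=-\frac1{1152}\sum_w\sgn(w)\,(\ell_w)_+^3.$$

The coefficients of the forms $\ell_w$ are the partial sums of the permutations of $(3,1,-1,-3)$. Reversing a permutation preserves its sign and negates the form. Grouping the forms in these twelve pairs, we find that on $\mathcal{W}$
\begin{align*}
1152\,F={}&-(3x+4y+3z)^3+(3x+4y+z)^3+(3x+2y+3z)^3\\
&+(x+4y+3z)^3-(x+4y+z)^3-(3x+z)^3-(x+3z)^3\\
&+|x-2y+z|^3+|3z-x|^3+|3x-z|^3\\
&-|3z+2y-x|^3-|3x+2y-z|^3.
\end{align*}
In particular $F(\rho)=5/72>0$. The number $x+z$ is even for $\rho$ and for each simple root, so $k\rho$ and $k\rho+\alpha_i$ lie in $\Gamma$ for large $k$. It follows that $\Lambda_a\subset\Lambda_H$, that is, $e=1$. Taking sequences in $\Lambda_a$ in Proposition~\ref{squeeze}, we obtain $\das(V_\mu^H)=F(\mu)$ on $\CC$. Finally, substitute $|a|^3=a^3+2(-a)_+^3$ in the last five terms. The twelve plain cubes add up to $96xyz-4y^3-12y(x+z-y)^2$, which gives the stated formula.
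\end{proof}

\end{document}
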